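\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\e}{\varepsilon}

\title[A pathwise proof of existence and exponential mixing]
{A short pathwise proof of existence and exponential mixing for infinite
white $\alpha$-stable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorems of Xu and Zegarli\'nski on infinite
white $\alpha$-stable systems with unbounded interactions. Existence and
exponential mixing both come from a single one dimensional inequality, summed
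over the lattice against a slowly varying weight. The proof also gives pathwise
uniqueness and the optimal range of mixing rates.

\medskip
\noindent {\it Key words and phrases:} Ergodicity, $\alpha$-stable processes,
Spin systems, Picard iteration, Iterated random contractions.

\noindent {\it Mathematics Subject Classification.} 37L55, 60H10, 60K35.
\end{abstract}
\maketitle

\section{Introduction}

Lattice systems of unbounded spins driven by Wiener noise have a long history.
They were constructed on spaces of tempered sequences in \cite{DR78,SS80}, and
their convergence to equilibrium was studied by dissipativity in
\cite{DPZ95,DPZ96} and by logarithmic Sobolev inequalities in \cite{Ze96}.
Square integrable L\'evy noise is treated in \cite{PeZa07}. For $\alpha$-stable
noise, linear equations with a bounded perturbation are studied in
\cite{Xu09,PXZ11,PSXZ12}.

This paper is about the system
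\begin{equation}\label{e:Sys}
\begin{cases}
dX_i(t)=[J_i(X_i(t))+I_i(X(t))]\,dt+dZ_i(t),\\
X_i(0)=x_i,
\end{cases}
\qquad i\in\Z^d,
\end{equation}
in which the $Z_i$ are i.i.d.\ symmetric $\alpha$-stable processes,
$1<\alpha\le2$, the $J_i$ are nonincreasing, and the $I_i$ are Lipschitz,
possibly unbounded and of infinite range. Xu and Zegarli\'nski \cite{XZ10} proved
that \eqref{e:Sys} generates a Markov semigroup, which mixes exponentially when
the dissipation $c$ of $J$ exceeds the strength $\eta$ of $I$. Their proof, the
only one we know of in this generality, combines Galerkin semigroups, path
counting for the powers of the interaction matrix, moment bounds uniform in time,
finite speed of propagation of information, and a gradient bound of
Bakry--\'Emery type. Our purpose is to prove both theorems without any of these
tools.

The obstacle to a direct approach is the moment estimate. In its usual form, the
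dissipativity method subtracts a stochastic convolution from the solution and
then needs moments of the drift evaluated along that convolution. If $\alpha<2$
and $J_i$ is cubic, even the first moment is infinite. We get around this by two
observations.

The first is that, at one site, the solution is a $2$-Lipschitz function of the
noise path in the uniform norm, \emph{whatever the nonincreasing drift is}
(Lemma \ref{l:1d}). So the size of $J_i$ never enters. The second is that $I$ has
Lipschitz constant as close to $\eta$ as we like in an $\ell^1$ norm with weight
$(1+\e|i|)^{-\rho}$ (Lemma \ref{l:Weight}). Picard iteration then solves
\eqref{e:Sys} for each fixed noise path. When $c>\eta$ the solution maps are
strict contractions, and the limit measure is obtained from a geometric series.
Only a moment bound on the time interval $[0,1]$ is needed, and no stochastic
calculus is used.

The ingredients have the following antecedents. Comparing two solutions with the
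same noise in a weighted space is the basic idea of the dissipativity method
\cite{DPZ95,DPZ96,PeZa07}; it was applied to stable noise with bounded Lipschitz
nonlinearities in \cite{PXZ11}. Composing random contractions in reverse order is
Letac's principle \cite{Le86}, see also \cite{DF99}. Lemma \ref{l:1d} is an
analogue of the classical Lipschitz bound for the Skorokhod reflection map, and
its existence part uses Tonelli's delayed approximations. A bound for a single
solution that is independent of $J_i$ already appears, by integration by parts,
in the proof of \cite[Proposition 3.1]{XZ10}. Our contribution is to put this
bound in a form that compares two solutions, and to show that it then carries the
whole proof. No result of these works is assumed below.

As an example, taken from \cite{XZ10}, let $I_i(x)=\sum_jp_{j-i}x_j$, where $p$ is
a probability on $\Z^d$ with exponential tails, and let
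$J_i(y)=-(1+\delta)y-y^{2n+1}$ with $n\ge1$. Then $\eta=1$ and $c=1+\delta$. We
obtain every mixing rate below $\delta$, in place of $\frac18\wedge\frac\delta2$.

Section 2 contains the setting, the two theorems and the two estimates just
described. Existence is proved in Section 3 and mixing in Section 4.

\section{Notations, assumptions, main results and two key estimates}

\subsection{Notations, assumptions and main results}

For $i\in\Z^d$ put $|i|=\sum_k|i_k|$. The state space is
$$\B=\{x\in\R^{\Z^d}:\ \text{for some } R,\rho>0,\ \
|x_i|\le R(1+|i|)^\rho \text{ for all } i\}.$$
It carries the product topology, so its Borel $\sigma$-field is generated by the
coordinates.

\begin{assumption}\label{a:IJ}
The functions $I_i:\B\to\R$ and $J_i:\R\to\R$ have the following properties.
\begin{enumerate}
\item $|I_i(x)-I_i(y)|\le\sum_ja_{ji}|x_j-y_j|$, where $a_{ij}\ge0$ and, for some
$K,\gamma>0$ and $K'\ge0$, $a_{ij}\le Ke^{-|i-j|^\gamma}$ whenever $|i-j|\ge K'$.
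\item Each $J_i$ is differentiable, and $c:=\inf_{i,y}(-J_i'(y))\ge0$.
\item $\eta:=(\sup_j\sum_ia_{ij})\vee(\sup_i\sum_ja_{ij})<\infty$.
\item $b:=(I_i(0)+J_i(0))_{i\in\Z^d}$ belongs to $\B$.
\end{enumerate}
\end{assumption}

In \cite{XZ10} it is assumed in addition that $I_i$ is continuous in the product
topology and that $J_i$ has polynomial growth, and (4) is replaced by the
normalization $I_i(0)=J_i(0)=0$. Condition (4) cannot be dropped: for constant
drifts the solution is $x+tb+Z(t)$. By moving the constant $J_i(0)$ into $I_i$, we
arrange that
$$J_i(0)=0,\qquad I(0)=b.$$

We use the following notations.
\begin{itemize}
\item $\mathcal B_b(\B)$ and $C_b(\B)$ are the bounded Borel and the bounded
continuous real functions on $\B$, and $\Gamma_N=[-N,N]^d\cap\Z^d$.
\item $\mathcal D^k$ consists of the functions $f$ that depend on a finite set
$\Lambda(f)$ of coordinates and have bounded derivatives of orders $0,\dots,k$.
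For $f\in\mathcal D^1$, $|||f|||=\sum_i\|\partial_if\|_\infty$.
\item $E_\rho=\{x:\sum_i(1+|i|)^{-\rho}|x_i|<\infty\}$. These spaces increase with
$\rho$ and their union is $\B$. We fix $\rho_0>d$ with $b\in E_{\rho_0}$.
\item For a c\`adl\`ag function $y:[0,\infty)\to\R$, put
$y^*(t)=\sup_{s\le t}|y(s)|$. A \emph{path} is a family $Y=(Y_i)_{i\in\Z^d}$ of such
functions, and $Y^*(t)=(Y_i^*(t))_i$. The path is \emph{tempered} if
$Y^*(t)\in\B$ for all $t$. Spaces of functions of time carry the $\sigma$-field
generated by the evaluations.
\end{itemize}
A \emph{solution} of \eqref{e:Sys} is a tempered path satisfying the equations in
integrated form. We do not indicate the dependence of constants on the fixed data
$d,\alpha,K,K',\gamma,b$. Assumption \ref{a:IJ} is in force throughout.

\begin{thm}\label{t:Exi}
For each $x\in\B$, the system \eqref{e:Sys} almost surely has a unique solution
$X^x$. It is a Markov process adapted to the noise, and $P_tf(x)=\E f(X^x(t))$
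defines a Markov semigroup on $\mathcal B_b(\B)$. For $f\in C_b(\B)$, $P_tf$ is the
pointwise limit of its Galerkin approximations.
\end{thm}

\begin{thm}\label{t:Erg}
Let $c\ge\eta+\delta$ with $\delta>0$. There is a probability measure $\mu$ on $\B$
such that $P_t^*\delta_x\to\mu$ weakly as $t\to\infty$, for every $x\in\B$. It is
the only invariant probability measure. For $0<\lambda<c-\eta$, $x\in\B$ and
$f\in\mathcal D^1$,
\begin{equation}\label{e:Mix}
|P_tf(x)-\mu(f)|\le Ce^{-\lambda t}|||f|||,\qquad t\ge0,
\end{equation}
where $C=C(\Lambda(f),\eta,c,x,\lambda)$.
\end{thm}

These statements contain Theorems 2.3 and 2.4 of \cite{XZ10} (we follow the
numbering of the arXiv version). The last sentence of Theorem \ref{t:Exi} serves
only to identify $P_t$ with the semigroup constructed there. The choice
$\lambda=(c-\eta)/2\ge\frac18\wedge\frac\delta2$ in \eqref{e:Mix} gives the mixing
estimate stated there, with $C=C(\Lambda(f),\eta,c,x)$.

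\subsection{Two key estimates}

\subsubsection{A weighted estimate for $a$}

\begin{lem}\label{l:Weight}
Given $\rho\ge\rho_0$ and $\theta>\eta$, there is $\e=\e(\rho,\theta,\eta)\in(0,1]$
such that the complete norm
$$\|v\|=\sum_iw_i|v_i|,\qquad w_i=(1+\e|i|)^{-\rho},$$
on $E_\rho$ satisfies
\begin{equation}\label{e:Weight}
\sum_iw_i\sum_ja_{ji}|v_j|\le\theta\|v\|.
\end{equation}
In particular $\|I(x)-I(y)\|\le\theta\|x-y\|$ for $x,y\in E_\rho$.
\end{lem}

\begin{proof}
From $1+\e|j|\le(1+\e|i|)(1+\e|i-j|)$ and the convexity of
$\e\mapsto(1+\e|i-j|)^\rho$ on $[0,1]$, we get
$$w_i/w_j\le(1+\e|i-j|)^\rho\le1+\e(1+|i-j|)^\rho.$$
Hence $\sum_ia_{ji}w_i\le(\eta+\e M)w_j$, where
$$M=\eta(1+K')^\rho+K\sum_{k\in\Z^d}e^{-|k|^\gamma}(1+|k|)^\rho<\infty.$$
Take $\e=1\wedge\frac{\theta-\eta}{M}$, multiply by $|v_j|$ and sum over $j$.
\end{proof}

If $Y^*(T)\in E_\rho$, then $Y$ is c\`adl\`ag in $E_\rho$ on $[0,T]$ by dominated
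convergence. Thus $I_i(Y(\cdot))$ is c\`adl\`ag for every tempered path $Y$. Note
also that $I_i$ is Borel on $\B$, as the pointwise limit of the continuous
functions $x\mapsto I_i(x1_{\Gamma_N})$.

\subsubsection{1d equations with monotone drift}

\begin{lem}\label{l:1d}
Let $c\ge0$, and let $J:\R\to\R$ be continuous, with $J(0)=0$ and
$r\mapsto J(r)+cr$ nonincreasing. For $p\in\R$ and c\`adl\`ag functions $z,g$, the
equation
\begin{equation}\label{e:1d}
y(t)=p+z(t)+\int_0^t[J(y(s))+g(s)]\,ds
\end{equation}
has a unique c\`adl\`ag solution, and $y(t)$ is a measurable function of
$(p,z|_{[0,t]},g|_{[0,t]})$. If $y$ and $\tilde y$ solve \eqref{e:1d} on $[0,t]$
with data $(p,z,g)$ and $(\tilde p,\tilde z,\tilde g)$, then
\begin{equation}\label{e:Key}
|y(t)-\tilde y(t)|\le e^{-ct}|p-\tilde p|+2(z-\tilde z)^*(t)
+\int_0^te^{-c(t-s)}|g(s)-\tilde g(s)|\,ds.
\end{equation}
\end{lem}

\begin{proof}
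We begin with \eqref{e:Key}, which implies uniqueness. Fix $t$ and set
$$m=(z-\tilde z)^*(t),\qquad u=(y-z)-(\tilde y-\tilde z),\qquad
\varphi=(|u|-m)^+.$$
The functions $u$ and $\varphi$ are Lipschitz on $[0,t]$, and $y-\tilde y$ differs
from $u$ by at most $m$. So wherever $\varphi>0$, the difference $y-\tilde y$ has
the sign of $u$ and modulus at least $\varphi$. At almost every such time,
$$\varphi'=\operatorname{sgn}(u)\,[J(y)-J(\tilde y)+g-\tilde g]
\le-c\varphi+|g-\tilde g|.$$
On $\{\varphi=0\}$ we have $\varphi'=0$ a.e. Therefore
$\varphi'\le-c\varphi+|g-\tilde g|$ a.e.\ on $[0,t]$. Integrating, and using
$\varphi(0)\le|p-\tilde p|$ and $|y-\tilde y|\le\varphi+2m$, we obtain
\eqref{e:Key}.

For existence, absorb $p+\int_0^\cdot g$ into $z$, so that $p=0$ and $g=0$. Let
$J^n=(-n)\vee(J\wedge n)$. The formula
$$y^n(t)=z(t)+\int_0^{(t-n^{-2})^+}J^n(y^n(s))\,ds$$
defines $y^n$ explicitly on successive intervals of length $n^{-2}$, and $y^n(t)$
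is measurable in $z|_{[0,t]}$. The omitted part of the integral over $[0,t]$ has
modulus at most $1/n$. Hence $y^n$ solves \eqref{e:1d} exactly, with drift $J^n$
and an input $z^n$ such that $|z^n-z|\le1/n$. Comparing with the zero solution by
\eqref{e:Key}, for the drift $J^n$ and with $c=0$, gives $|y^n|\le2z^*(T)+2$ on
$[0,T]$. So $J^n(y^n)=J(y^n)$ on $[0,T]$ for large $n$, and then \eqref{e:Key}
gives $(y^n-y^k)^*(T)\le2/n+2/k$ for large $n,k$. The locally uniform limit of
$y^n$ solves \eqref{e:1d} and has the stated measurability.
\end{proof}

By the mean value theorem, the lemma applies to each $J_i$ with the constant $c$
of Assumption \ref{a:IJ}.

\section{Existence of the infinite dimensional dynamics}

\subsection{Picard iteration for a fixed noise path}

Let $\Omega$ be the set of paths $z$ with $z(0)=0$ and $z^*(t)\in E_{\rho_0}$ for
all $t$. For $x\in\B$ and $z\in\Omega$, consider the deterministic system
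\begin{equation}\label{e:Det}
X_i(t)=x_i+z_i(t)+\int_0^t[J_i(X_i(s))+I_i(X(s))]\,ds,\qquad i\in\Z^d.
\end{equation}

\begin{prop}\label{p:Flow}
The system \eqref{e:Det} has a unique tempered solution $X(t)=\Phi_t(x,z)$, and
$\Phi_t$ is a measurable function of $(x,z|_{[0,t]})$. If $\rho$, $\theta$ and
$\|\cdot\|$ are as in Lemma \ref{l:Weight} and $x,y\in E_\rho$, then
\begin{align}
\|X^*(t)\|&\le e^{\theta t}\big(\|x\|+2\|z^*(t)\|+t\|b\|\big),\label{e:Bound}\\
\|\Phi_t(x,z)-\Phi_t(y,z)\|&\le e^{-(c-\theta)t}\|x-y\|.\label{e:Contr}
\end{align}
\end{prop}

\begin{proof}
\underline{\emph{Step 1:}} Existence and \eqref{e:Bound}. Put $X^{(0)}=0$, and let
$X^{(n+1)}_i$ be the solution of \eqref{e:1d} with drift $J_i$ and data
$(x_i,z_i,I_i(X^{(n)}))$. This definition involves neither $\rho$ nor $\theta$.
Take any $\rho\ge\rho_0$ with $x\in E_\rho$ and any $\theta>\eta$, and set
$\Delta_n(t)=\|(X^{(n+1)}-X^{(n)})^*(t)\|$. We use \eqref{e:Key} to compare
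$X_i^{(1)}$ with the zero solution, and $X_i^{(n+1)}$ with $X_i^{(n)}$ for $n\ge1$.
Summing against $w_i$ and using \eqref{e:Weight}, we get
$$\Delta_0(t)\le R(t):=\|x\|+2\|z^*(t)\|+t\|b\|,\qquad
\Delta_n(t)\le\theta\int_0^t\Delta_{n-1}(s)\,ds.$$
By induction each iterate is tempered, so that the next one is defined, and
$\Delta_n(t)\le R(t)(\theta t)^n/n!$. Hence there is a path $X$ satisfying
\eqref{e:Bound} with $\|(X^{(n)}-X)^*(t)\|\to0$ for all $t$. The functions
$J_i(X_i^{(n)})$ and $I_i(X^{(n)})$ converge locally uniformly to $J_i(X_i)$ and
$I_i(X)$, so $X$ solves \eqref{e:Det}. By Lemma \ref{l:1d} each $X^{(n)}(t)$ is
measurable in $(x,z|_{[0,t]})$, and so is $X(t)$.

\medskip\noindent
\underline{\emph{Step 2:}} Uniqueness and \eqref{e:Contr}. Let $X,Y$ be solutions
with the same $z$, starting from $x,y$, and suppose that
$X^*(T),Y^*(T)\in E_\rho$. Summing \eqref{e:Key} against $w_i$ gives, for $t\le T$,
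$$e^{ct}\|X(t)-Y(t)\|\le\|x-y\|+\theta\int_0^te^{cs}\|X(s)-Y(s)\|\,ds.$$
By Gronwall's lemma, $\|X(t)-Y(t)\|\le e^{-(c-\theta)t}\|x-y\|$ on $[0,T]$. For any
two tempered solutions the supposition holds with $\rho$ large enough, which
proves uniqueness. By \eqref{e:Bound} it holds whenever $x,y\in E_\rho$, which
proves \eqref{e:Contr}.
\end{proof}

\subsection{Proof of Theorem \ref{t:Exi}}

\begin{proof}
\underline{\emph{Step 1:}} The semigroup. Each $Z_i$ is a martingale with finite
moments of order $q\in(1,\alpha)$, so $\E Z_i^*(t)=\E Z_0^*(t)<\infty$ by Doob's
inequality. Since $\rho_0>d$,
\begin{equation}\label{e:Noise}
\E\sum_i(1+|i|)^{-\rho_0}Z_i^*(t)<\infty\qquad\text{for all } t.
\end{equation}
After discarding a null set we thus have $Z\in\Omega$. By Proposition
\ref{p:Flow}, $X^x(t)=\Phi_t(x,Z)$ is the unique solution, it is adapted to
$\mathcal F_t=\sigma(Z(s):s\le t)$, and $P_t$ maps $\mathcal B_b(\B)$ into itself.
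Uniqueness also gives
$$X^x(s+t)=\Phi_t\big(X^x(s),\,Z(s+\cdot)-Z(s)\big).$$
The shifted noise is independent of $\mathcal F_s$ and has the law of $Z$. Hence
$$\E[f(X^x(s+t))\mid\mathcal F_s]=P_tf(X^x(s)),\qquad f\in\mathcal B_b(\B).$$
This is the Markov property, and taking expectations gives $P_{s+t}=P_sP_t$.
Clearly $P_0$ is the identity, $P_t1=1$, and $P_t$ preserves positivity.

\medskip\noindent
\underline{\emph{Step 2:}} Identification with the Galerkin limit. Let $X^N$ be
the solution obtained when $x_i$, $Z_i$ and $I_i$ are replaced by $0$ for
$i\notin\Gamma_N$. It vanishes outside $\Gamma_N$, and inside $\Gamma_N$ it is the
Galerkin approximation of \cite{XZ10}. Write $X=X^x$ and take a norm as in Lemma
\ref{l:Weight} with $x\in E_\rho$. Applying \eqref{e:Key} at the sites of
$\Gamma_N$, we get for $t\le T$
$$\|X(t)-X^N(t)\|\le\sum_{i\notin\Gamma_N}w_iX_i^*(T)
+\theta\int_0^t\|X(s)-X^N(s)\|\,ds.$$
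The sum tends to $0$ by \eqref{e:Bound}. By Gronwall's lemma $X^N(t)\to X(t)$, and
so $\E f(X^N(t))\to P_tf(x)$ for $f\in C_b(\B)$.
\end{proof}

\section{Proof of the ergodicity result}

We realize all the laws $P_t^*\delta_x$ by random variables that converge in
$L^1$ as $t\to\infty$.

\begin{proof}[{\bf Proof of Theorem \ref{t:Erg}}]
Fix $x\in\B$ and $0<\lambda<c-\eta$. Choose $\rho\ge\rho_0$ with $x\in E_\rho$, and
take the norm of Lemma \ref{l:Weight} with $\theta=c-\lambda$. By \eqref{e:Bound}
and \eqref{e:Noise}, for $0\le s\le1$ both $\E\|\Phi_s(0,Z)\|$ and
$\E\|\Phi_s(x,Z)\|$ are at most
$$L:=e^\theta\big(\|x\|+2\,\E\|Z^*(1)\|+\|b\|\big)<\infty.$$

\noindent
\underline{\emph{Step 1:}} Construction of $\mu$. Let $Z,Z^{(1)},Z^{(2)},\dots$ be
independent copies of the noise, and put
$$F_k=\Phi_1(\cdot,Z^{(k)}),\qquad G_0=\mathrm{id},\qquad
G_n=F_1\circ F_2\circ\dots\circ F_n.$$
By Proposition \ref{p:Flow}, $G_n$ maps $E_\rho$ into itself with Lipschitz constant
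at most $e^{-\lambda n}$. Since $G_{n+1}(0)=G_n(F_{n+1}(0))$,
$$\E\|G_{n+1}(0)-G_n(0)\|\le e^{-\lambda n}\,\E\|F_{n+1}(0)\|\le Le^{-\lambda n}.$$
So $G_n(0)$ converges almost surely in $E_\rho$ to a random variable $\xi$, and
\begin{equation}\label{e:Xi}
\E\|G_n(0)-\xi\|\le\frac{Le^{-\lambda n}}{1-e^{-\lambda}}.
\end{equation}
Let $\mu$ be the law of $\xi$. It is carried by $E_\rho\subset\B$. It does not
depend on $x$, $\lambda$ or $\rho$, because $\xi$ is the coordinatewise limit of a
sequence that does not.

\medskip\noindent
\underline{\emph{Step 2:}} Proof of \eqref{e:Mix}. Write $t=n+s$ with $n$ an integer
and $0\le s<1$. By independence and the semigroup property,
$Y_t:=G_n(\Phi_s(x,Z))$ has law $P_t^*\delta_x$. Moreover
$\E\|Y_t-G_n(0)\|\le Le^{-\lambda n}$. Together with \eqref{e:Xi} this gives
\begin{equation}\label{e:L1}
\E\|Y_t-\xi\|\le\frac{2Le^{\lambda}}{1-e^{-\lambda}}\,e^{-\lambda t}.
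\end{equation}
For $f\in\mathcal D^1$,
$$|f(Y_t)-f(\xi)|\le|||f|||\,\max_{i\in\Lambda(f)}(1+|i|)^\rho\;\|Y_t-\xi\|,$$
and \eqref{e:Mix} follows by taking expectations.

\medskip\noindent
\underline{\emph{Step 3:}} Weak convergence and invariance. By \eqref{e:L1},
$Y_t\to\xi$ in probability in the separable Banach space $E_\rho$. Hence
$P_th(x)\to\mu(h)$ for every $h\in\mathcal B_b(\B)$ whose restriction to $E_\rho$ is
norm continuous. This covers all $f\in C_b(\B)$, so $P_t^*\delta_x\to\mu$ weakly.
By \eqref{e:Contr} it also covers $h=P_rf$ for $r\ge0$, whence
$\mu(P_rf)=\lim_tP_{t+r}f(x)=\mu(f)$, and $\mu$ is invariant. If $\nu$ is any
invariant probability measure on $\B$, bounded convergence gives
$\nu(f)=\nu(P_tf)\to\mu(f)$ for $f\in C_b(\B)$, so $\nu=\mu$.
\end{proof}

\begin{rem}
The range $\lambda<c-\eta$ cannot be enlarged. Take $d=1$, $0<\eta<c$,
$J_i(y)=-cy$ and $I_i(v)=\eta v_{i+1}$, with initial point $x_i=i$ and test function
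$f(v)=\sin v_0$. By linearity, $X_i^x(t)-X_i^0(t)=(i+\eta t)e^{-(c-\eta)t}$. The
variable $X_0^0(t)$ is linear in $Z$, hence symmetric $\alpha$-stable, and its scale
is bounded in $t$ by \eqref{e:L1}. So $\mu(f)=0$ and
$\inf_t\E\cos X^0_0(t)>0$, while
$$P_tf(x)=\sin\big(\eta te^{-(c-\eta)t}\big)\,\E\cos X_0^0(t).$$
Thus \eqref{e:Mix} fails for $\lambda=c-\eta$.
\end{rem}

\end{document}
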